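\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Siegel modular forms of level two and small weight in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose, in every genus $g$, the representation of the finite symplectic group $Sp(2g)$ on the Siegel modular forms of level two and weight at most four. In weight four and genus $g\geq 4$ there are exactly five irreducible summands. Four of them make up the polynomials in the second order theta constants, which confirms a decomposition suggested by Dalla Piazza and van Geemen. We also determine the $O^+$-anti-invariants of weight six in every genus and the $O^+$-invariants of weight eight in genus five. The last result answers a question of Oura, Poor, Salvati Manni and Yuen, and it shows that their genus five superstring ansatz is the only one given by a Siegel modular form.
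\end{abstract}

\maketitle

\section*{Introduction}

The space $M_k(\Gamma_g(2))$ of Siegel modular forms of weight $k$ and level two is a representation of the finite group $Sp(2g):=Sp(2g,\FF_2)$. It is accessible at the two ends of the range of $g$. For $g\leq 3$ and even $k$ it equals the space $M_k^\theta(\Gamma_g(2))$ of Heisenberg invariant polynomials in the second order theta constants (Igusa, Runge \cite{R}). For $g\geq 4k$ it is described by Freitag's theory of singular modular forms \cite{F1}. In between, one has to control both the cusp forms and the obstructions to extending a form to higher genus.

Dalla Piazza and van Geemen \cite{DG} decomposed this representation for $g\leq 3$ and $k=2,4,6,8$, and they decomposed the subspace $M_4^\theta(\Gamma_4(2))$. They suggested that $M_4^\theta(\Gamma_g(2))$ has four irreducible summands also for larger $g$ (\cite{DG}, 6.2).

In this paper we find the whole representation for $k\leq 4$ and all $g$. The permutation representation of $Sp(2g)$ on the Lagrangian subspaces of $\FF_2^{2g}$ is a sum of distinct irreducible representations $\pi_0,\ldots,\pi_g$, see \ref{pij}. We put $\pi_j=0$ for $j>g$. Our main result is that, \emph{for every $g\geq 1$, there are no non-zero forms of weight $1$ or $3$, that $M_2(\Gamma_g(2))\cong\pi_g$, and that}
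\begin{equation}\tag{A}
M_4(\Gamma_g(2))\cong\pi_0\oplus\pi_1\oplus\pi_2\oplus\pi_3\oplus\pi_4,\qquad
M_4^\theta(\Gamma_g(2))\cong\pi_0\oplus\pi_1\oplus\pi_2\oplus\pi_3 .
\end{equation}
Oura and Salvati Manni \cite{OSM} showed that for $g\geq4$ there are modular forms which are not polynomials in the second order theta constants. We find the weights in which this happens in level two: \emph{for even $k>0$,}
\begin{equation}\tag{B}
M_k^\theta(\Gamma_g(2))=M_k(\Gamma_g(2))\quad\Longleftrightarrow\quad k=2\ \mbox{ or }\ g\leq 3 .
\end{equation}

In weights six and eight we consider the two subspaces used in \cite{DG} for the superstring measure. We prove that
\begin{equation}\tag{C}
\dim M_6(\Gamma_g(2))^\epsilon=3\quad\mbox{for all }g\geq2,\qquad\quad
\dim M_8(\Gamma_5(2))^{O^+}=8 .
\end{equation}
The first equality was known for $g=2,3$. The second was left open by Oura, Poor, Salvati Manni and Yuen \cite{OPSY}, who treated $g\leq4$. It extends the uniqueness results of \cite{DG} and \cite{OPSY} to genus five. We do not obtain the complete decomposition in weights six and eight for $g\geq 4$, nor the $O^+$-invariants of weight eight for $g\geq6$.

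Our main tool is a bound for the Fourier coefficients of cusp forms (section \ref{cusp}). Bounds involving Hermite's constant are due to Eichler \cite{E} and to Poor and Yuen \cite{PY}, and the choice of a coefficient of minimal determinant is borrowed from \cite{F1}. The bound implies that a form of weight at most four is determined by its values at the zero-dimensional cusps (cf.\ \cite{F2} for these values). The possible values are then restricted by an obstruction in genus five, which we find in \ref{genus5}. Weight two is included because the proof needs it; for forms of weight two see also \cite{vG} and \cite{FSM}.

\section{Fourier coefficients and theta series}

\subsection{} This section fixes the notation and collects the standard transformation formulas that we need (cf.\ \cite{Ig}, \cite{F1}, \cite{Z}).

\subsection{The lattices of a modular form}
Let $\Gamma_g=Sp(2g,\ZZ)$ and $f|M:=\det(C\tau+D)^{-k}f(M\cdot\tau)$. We call the $f|M$, $M\in\Gamma_g$, the conjugates of $f$. We write $t(S)$ for the translation $\tau\mapsto\tau+S$, $u(U)$ for $\tau\mapsto U\tau\,{}^t\!U$ and $s$ for $\tau\mapsto-\tau^{-1}$. The Siegel operator is denoted by $\Phi$, and $q=e^{2\pi i\tau}$ for $\tau\in\HH_1$.

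A form $f\in M_k(\Gamma_g(2))$ has an expansion
$$
f(\tau)=\sum_T a_f(T)\,e^{\pi i\tr(T\tau)},\qquad T\geq0,\quad 2T\ \mbox{even}.
$$
A positive definite $T$ is the Gram matrix of a basis of a lattice $\Lambda$ all of whose norms $(x,x)$ are integers. We say that $\Lambda$ \emph{occurs} in $f$ if $a_{f|M}(T)\neq0$ for some $M\in\Gamma_g$. This does not depend on the basis. We write $\det\Lambda=\det T$, we denote the dual lattice by $\Lambda^*$, and $\min\Lambda$ is the least norm of a non-zero vector.

\subsection{The theta decomposition}\label{FJ}
Let $\Lambda_0$ be a lattice of rank $j<g$ with integer norms and Gram matrix $T_0$, and let $n=g-j$. A matrix $T$ as above with upper left block $T_0$ is the Gram matrix of the basis of $\Lambda_0$ followed by $n$ vectors $y_i+x_i'$, where $y_i\in\frac12\Lambda_0^*$ and $x'_i\perp\Lambda_0$. We write $T=T(y,T')$, with $T'$ the Gram matrix of the $x_i'$, and we put
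$$
h_{f,y}(\tau):=\sum_{T'}a_f(T(y,T'))\,e^{\pi i\tr(T'\tau)}\qquad(\tau\in\HH_n).
$$
This depends only on the class of $y$ in $A^n$, where $A=\frac12\Lambda_0^*/2\Lambda_0$ is the discriminant group of the even lattice $2\Lambda_0$. The Fourier--Jacobi coefficient of $f$ of index $T_0$ is the sum of the products of the $h_{f,y}$ with the theta functions of the cosets $y$. Hence the vector $h_f=(h_{f,y})_{y\in A^n}$ satisfies
\begin{equation}\label{trans}
h_{f|M}(\tau)=\det(C\tau+D)^{-(k-j/2)}\,\omega(M)\,h_f(M\cdot\tau)\qquad(M\in\Gamma_n\subset\Gamma_g).
\end{equation}
Once a square root of $\det(C\tau+D)$ is chosen, $\omega(M)$ is a unitary matrix independent of $f$ and $k$. For $M=s$ it is a multiple of the Fourier transform on $A^n$. The $h_{f,y}$ are modular forms of weight $k-j/2$ on a congruence subgroup.

\subsection{Theta series of level two}\label{theta}
Let $k$ be even and let $L$ be an even lattice of rank $2k$ such that $L^*$ has integer norms. Then $D=L^*/L$ is a vector space over $\FF_2$ with the non-degenerate quadratic form $(x,x)$ mod $2$. If $4$ divides $k$, it is a sum of hyperbolic planes by Milgram's formula. For a function $\varphi$ on $D^g$ let
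$$
\vartheta_{L,\varphi}(\tau):=\sum_{x\in(L^*)^g}\varphi(x)\,e^{\pi i\tr(Q(x)\tau)}\ \in M_k(\Gamma_g(2)),
$$
where $Q(x)$ is the Gram matrix of $x$. One has $\vartheta_{L,\varphi}|M=\vartheta_{L,\varphi|M}$ for the Weil representation, which is given on generators by
$$
(\varphi|t(S))(x)=(-1)^{\tr(SQ(x))}\varphi(x),\qquad
(\varphi|s)(x)=\frac{(-1)^{gk/2}}{|D|^{g/2}}\sum_{y\in D^g}(-1)^{2\sum_i(x_i,y_i)}\varphi(y).
$$
The ordinary theta series of a unimodular lattice $L$ is denoted by $\vartheta_L$.

\subsection{The $O^+$-invariants and anti-invariants}\label{rules}
The theta group $\Gamma_g(1,2)$ has image $O^+(2g)$ in $Sp(2g)$. It acts on $\theta[0]^4$ by a character $\epsilon$, and a form of even weight which transforms by $\epsilon$ is called anti-invariant. For a unimodular lattice $L$ of rank $12$ the series $\vartheta_L$ is anti-invariant, and for rank $16$ it is invariant. By results of Frame (see \cite{DG}, 2.5) one has the decompositions into irreducibles
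\begin{equation}\label{frame}
Ind_{O^+}^{Sp}(1)={\bf 1}\oplus\sigma_\theta,\qquad Ind_{O^+}^{Sp}(\epsilon)=\rho_\theta\oplus\rho_r .
\end{equation}
Moreover $\rho_\theta\cong M_2^\theta(\Gamma_g(2))$, of dimension $(2^g+1)(2^g+2)/6$, see \cite{vG}.

Let $f$ be invariant or anti-invariant. Then $a_f(T)$ vanishes unless $T$ is integral, and it depends only on the $GL(g,\ZZ)$-class of $T$. The conjugates $f_\Delta$ of $f$ are indexed by the even characteristics $\Delta=[{}^\alpha_\beta]$, up to sign if $f$ is anti-invariant. Let $\Delta'$ be the first $g-1$ columns of $\Delta$. We will use the following rules.
\begin{itemize}
\item[(a)] The translation $t(S)$ replaces $\beta$ by $\beta+S\alpha+{\rm diag}\,S$. The translations are transitive on the even characteristics with given $\alpha$. Under a change of basis $u(U)$, the vector $\alpha$ behaves like a homomorphism $\ZZ^g\to\FF_2$.
\item[(b)] If $\alpha_g=0$, then $f_\Delta=\pm f|M$ with $M$ in the group generated by $\Gamma_{g-1}$ and $\tau_{gg}\mapsto\tau_{gg}+1$. If $\alpha_g=1$, this last translation fixes $f_\Delta$ for invariant $f$ and changes its sign for anti-invariant $f$.
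\item[(c)] Write $\tau=\left(\begin{smallmatrix}\tau'&z\\{}^tz&\tau_{gg}\end{smallmatrix}\right)$. For $n\in\ZZ^{2g-2}$ let $M_n\in\Gamma_g$ be a unipotent element which fixes $\tau'$ and translates $z$ by the period $n$. It fixes $\alpha_g$ and replaces $\Delta'$ by $\Delta'+\alpha_gn$. Moreover $\Phi(f_\Delta|M_n)=\Phi(f_\Delta)$.
\end{itemize}

\section{Cusp forms of small weight}\label{cusp}

\subsection{} In this section $f\in M_k(\Gamma_g(2))$ is a non-zero cusp form, and
$$
\kappa:=k-(g-1)/2 .
$$
We show that a lattice with short vectors must occur in $f$.

\subsection{Sublattices of corank one}\label{corank}
Let $\Lambda_0$ be a primitive sublattice of rank $g-1$ of a lattice occurring in $f$. Let $d>0$ be the least value of $\det\Lambda/\det\Lambda_0$, where $\Lambda$ runs over the occurring lattices which contain $\Lambda_0$ primitively. \emph{Then $d\leq\kappa/6$. If equality holds, all $h_{f|M,y}$ are constant multiples of $\eta^{2\kappa}$.}

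To see this, consider the function
$$
\Psi(\tau):=\sum_{M\in\Gamma_g/\Gamma_g(2)}\ \sum_{y\in A}\ \bigl|h_{f|M,y}(\tau)/\eta(\tau)^{2\kappa}\bigr|^2\qquad(\tau\in\HH_1).
$$
It is non-zero and subharmonic, and by (\ref{trans}) it is $\Gamma_1$-invariant. Since $\det T(y,T')=T'\det T_0$, we have $\Psi=O(e^{-2\pi(d-\kappa/6){\rm Im}\,\tau})$ as ${\rm Im}\,\tau\to\infty$. If $d\geq\kappa/6$, then $\Psi$ is bounded on $\HH_1/\Gamma_1\cong\CC$, so it is a non-zero constant and $d=\kappa/6$. The Laplacian of $\Psi$ is then zero, so each $h_{f|M,y}/\eta^{2\kappa}$ is constant.

\subsection{Lattices of minimal determinant}\label{minimal}
Let $R$ be a primitive sublattice of an occurring lattice. Choose $\Lambda$ of minimal determinant among the occurring lattices which contain $R$ primitively. If $v\in\Lambda^*$ is primitive and orthogonal to $R$, then $\Lambda_0=\Lambda\cap v^\perp$ contains $R$ and $\det\Lambda/\det\Lambda_0=1/(v,v)$. By minimality this is the number $d$ of \ref{corank}. Therefore
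\begin{equation}\label{dual}
\kappa\,(v,v)\geq 6\qquad\mbox{for all non-zero }v\in\Lambda^*\cap R^\perp .
\end{equation}
Now take $R=0$. We have $\min\Lambda\cdot\min\Lambda^*\leq\gamma_g^2$, where $\gamma_g$ is Hermite's constant. So \emph{some lattice occurring in $f$ satisfies}
\begin{equation}\label{bound}
1\leq\min\Lambda\leq\gamma_g^2\,(2k+1-g)/12 .
\end{equation}
In particular $g\leq 2k$. The constants $\gamma_g$ are known for $g\leq8$, and Mordell's inequality gives $\gamma_g\leq2^{(g-1)/7}$ for $g\geq8$ (cf.\ \cite{Ma}). This yields:
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}\hline
g&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\gamma_g^2\leq&1&1.34&1.59&2&2.30&2.78&3.29&4&4.88&5.95&7.25&8.84\\ \hline
\end{array}
$$
For $k\leq4$ the right hand side of (\ref{bound}) is at most $5/6$, and for $k=6$ it is at most $5/3$. Hence, \emph{in every genus, there are no non-zero cusp forms of weight $k\leq4$, and a lattice with a vector of norm one occurs in each non-zero cusp form of weight $6$.}

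\subsection{Odd weights}
The element $u({\rm diag}(1,\ldots,1,-1))$ of $\Gamma_g(2)$ shows that $\Phi f=-\Phi f$ if $k$ is odd. So all forms of odd weight are cusp forms, and
$$
M_1(\Gamma_g(2))=M_3(\Gamma_g(2))=0\qquad\mbox{for all }g.
$$

The bound $k\leq4$ in \ref{minimal} is optimal. In fact, \emph{$M_5(\Gamma_g(2))\neq0$ exactly for $g=2,4,6,8$.} Odd $g$ is excluded by $-I\in\Gamma_g(2)$, and $g\geq10$ by (\ref{bound}). For even $g\leq8$ let $r_1,\ldots,r_g$ be simple roots of $E_8$ with a connected diagram. The series
$$
\sum_{x_i\in r_i+2E_8}\det\bigl((x_i,r_j)\bigr)\,e^{\pi i\tr(Q(x)\tau)/2}
$$
is a theta series of $\sqrt2E_8$ with a pluriharmonic coefficient, so it lies in $M_5(\Gamma_g(2))$. Only $x=\pm r$ contributes to its coefficient at $Q(r)/2$, which is therefore $2\det Q(r)\neq0$.

\section{Lagrangian subspaces and values at the cusps}

\subsection{} Let $\cL_g$ be the set of Lagrangian subspaces of $\FF_2^{2g}$. We embed $M_2(\Gamma_g(2))$ and $M_4(\Gamma_g(2))$ in the space $\CC[\cL_g]$ of functions on $\cL_g$, and we find the images of the theta series.

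\subsection{The representations $\pi_j$}\label{pij}
Two Lagrangians are adjacent if they meet in dimension $g-1$. This defines the dual polar graph, whose spectrum is well known (\cite{St}, \cite{BCN}, 9.4.3). Let $\cA$ be its adjacency operator. The graph has diameter $g$, so $\cA$ has at least $g+1$ eigenvalues. As $Sp(2g)$ has only $g+1$ orbits on pairs of Lagrangians, there are exactly $g+1$ eigenspaces, and they are irreducible and pairwise non-isomorphic.

For an isotropic subspace $U$ of dimension $j$, let $e_U(\ell)=1$ if $U\subset\ell$ and $e_U(\ell)=0$ otherwise. The number of neighbours of $\ell$ which contain $U$ is $2(2^{g-j}-1)$ if $U\subset\ell$, it is $1$ if $\dim U\cap\ell=j-1$, and it is $0$ otherwise. Summing over the hyperplanes $U'$ of $U$, we get
$$
\cA e_U=\lambda_je_U+\sum_{U'}e_{U'},\qquad \lambda_j=\lambda_j(g):=2^{g+1-j}-2^j-1 .
$$
Let $\pi_j$ be the eigenspace for $\lambda_j$. The $\lambda_j$ are strictly decreasing and the $e_U$ span $\CC[\cL_g]$, so this formula implies
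$$
R_l:=\langle\,e_U:\ \dim U\leq l\,\rangle=\pi_0\oplus\cdots\oplus\pi_l .
$$
With $x=2^g$, the multiplicities given in \cite{BCN} are $\dim\pi_0=1$ and
\begin{equation}\label{dim}
\dim\pi_j=\frac{(x+2^{2j-1})(x-2^{j-1})}{|O^+(2j)|}\prod_{i=0}^{j-2}(x^2-4^i).
\end{equation}
Here $|O^+(2j)|=2,\ 72,\ 8!,\ 348364800$ for $j=1,2,3,4$.

\subsection{The values at the cusps}\label{values}
Write the vectors of $\FF_2^{2g}$ as $w=(w',w'')$ and let $\ell_0=\{w''=0\}$. Its stabilizer is the image of the group generated by the $t(S)$ and $u(U)$. For even $k$ we thus have an equivariant map
$$
c:M_k(\Gamma_g(2))\longrightarrow\CC[\cL_g],\qquad c(f)(M\ell_0):=a_{f|M}(0).
$$
The Lagrangians containing a given vector $w\neq0$ form a copy of the graph $\cL_{g-1}$. The restriction of $c(f)$ to it is $c(\Phi(f|M))$ for a suitable $M$, and every $M$ arises from some $w$.

\emph{The map $c$ is injective for $k=2,4$.} Indeed, if $c(f)=0$, then all $\Phi(f|M)$ vanish by induction on $g$. So $f$ is a cusp form, and $f=0$ by \ref{minimal}.

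\subsection{The values of the theta series}\label{thetavalues}
Let $L$ be as in \ref{theta}, of rank $8$ and with $|D|=2^{2l}$. \emph{Then the $c(\vartheta_{L,\varphi})$ span $R_l$.}

Note that $c(\vartheta_{L,\varphi})(M\ell_0)=(\varphi|M)(0)$. Suppose first that $D$ is one hyperbolic plane. Then $D^g$ consists of the pairs $(a,b)\in\FF_2^g\times\FF_2^g$, and $t(S)$ acts as multiplication by $(-1)^{{}^t\!aSb}$. A basis of the functions on $D^g$ is
$$
\varphi_w(a,b):=\delta_{a,w''}\,(-1)^{b\cdot w'}\qquad(w\in\FF_2^{2g}).
$$
One has $\varphi_w|t(S)=\varphi_{(w'+Sw'',w'')}$ and $\varphi_w|s=\varphi_{(w'',w')}$, hence $\varphi_w|M=\varphi_{M^{-1}w}$ for all $M$. So $(\varphi_w|M)(0)$ is $1$ if $w\in M\ell_0$ and is $0$ otherwise.

For a sum of $l$ planes we use the basis $\varphi_{w_1}\otimes\cdots\otimes\varphi_{w_l}$. Its image is $e_U$ if $U=\langle w_1,\ldots,w_l\rangle$ is isotropic, and it is zero otherwise. This proves the assertion.

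\section{The cases $k=2$ and $k=4$}

\subsection{The $Sp(2g)$-representation on $M_2(\Gamma_g(2))$}\label{weight2}
The three cusp values of a form in $M_2(\Gamma_1(2))$ add up to zero, because $M_2(\Gamma_1)=0$. So for $f\in M_2(\Gamma_g(2))$ the sum of $c(f)$ over the three Lagrangians through any isotropic subspace of dimension $g-1$ is zero. This gives $\cA c(f)=(1-2^g)c(f)=\lambda_gc(f)$. As $\pi_g$ is irreducible, we conclude that
$$
M_2(\Gamma_g(2))=M_2^\theta(\Gamma_g(2))\cong\pi_g\cong\rho_\theta .
$$

By irreducibility this space is spanned by the $\vartheta_{D_4,\varphi}$. The plane $D=D_4^*/D_4$ is anisotropic, and the automorphisms of $D_4$ induce all of $GL(D)\cong S_3$. So we may take $\varphi$ invariant under $S_3$. As $S_3$ has $(4^g+3\cdot2^g+2)/6=\dim\rho_\theta$ orbits on $D^g$, we find
\begin{equation}\label{rho}
\CC[D^g]^{S_3}\cong\rho_\theta .
\end{equation}
The characteristic function of the orbit of $x:\FF_2^g\to D$ is an eigenvector for the translations. Its character determines the quadratic form pulled back by $x$, hence the kernel of $x$, hence the orbit. Thus \emph{each character of the group of translations appears at most once in $M_2(\Gamma_g(2))$.}

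\subsection{Theta series of weight four}\label{lower}
We apply \ref{thetavalues} to three lattices. For $L=\sqrt2E_8$ we have $l=4$, so
$$
R_4\subset c(M_4(\Gamma_g(2))).
$$
For $g\leq 4$ we have $R_4=\CC[\cL_g]$, and the first part of (A) follows in these cases. For $L=D_4\oplus D_4$ we have $l=2$, so the products of two forms of weight two span $\pi_0\oplus\pi_1\oplus\pi_2$.

Next let $L$ be generated by $\sqrt2\,\ZZ^8$ and $(1,\ldots,1)/\sqrt2$, so that $L^*=D_8/\sqrt2$ and $l=3$. The second order theta constants are $\Theta[\sigma]=\sum_{n\equiv\sigma\,(2)}e^{\pi i\,{}^t\!n\tau n/2}$, with $\sigma\in\FF_2^g$. By \cite{DG}, 1.7, the space $M_4^\theta(\Gamma_g(2))$ is spanned by the sums
$$
\sum_{\rho\in\FF_2^g}\ \prod_{i=1}^8\Theta[\sigma_i+\rho],\qquad \sigma_1+\cdots+\sigma_8=0 .
$$
The matrix with rows $\sigma_i/\sqrt2$ has its columns in $L^*$, and the sum is the theta series of its coset modulo $L^g$. Every coset is obtained in this way. Hence $c(M_4^\theta(\Gamma_g(2)))=R_3$, which is the second part of (A).

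\subsection{The obstruction in genus five}\label{genus5}
We show that \emph{$\pi_5$ is not a summand of $M_4(\Gamma_5(2))$.} Suppose that it is. By \ref{weight2} there is then an equivariant map
$$
\iota:M_2(\Gamma_5(2))\longrightarrow M_4(\Gamma_5(2))\qquad\mbox{with}\quad c\circ\iota=c .
$$
The form $f:=\iota(\theta[0]^4)$ is anti-invariant and $a_f(0)=1$. We put $a_j:=a_f(I_j\oplus0)$, with $I_j$ the identity matrix of size $j$, and we first compute $a_4$.

In genus one the anti-invariants of weight four are the multiples of
$$
\theta[{}^0_1]^8-\theta[{}^1_0]^8=1-16q^{1/2}+\cdots .
$$
For $0\leq j\leq3$, take the Fourier--Jacobi coefficient of index $I_j$ of the form $\Phi^{4-j}f$ of genus $j+1$, and put $z=0$. The result is such an anti-invariant. Since $I_j$ splits off from any integral matrix containing it, the result equals
$$
\theta[{}^0_0]^j\sum_{n\geq0}a_f(I_j\oplus n\oplus0)\,q^{n/2}=a_j+(2ja_j+a_{j+1})q^{1/2}+\cdots .
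$$
Hence $a_{j+1}=-(16+2j)a_j$, and so $a_4\neq0$.

Let $b_1,b_2,\ldots$ be a basis of $M_2(\Gamma_5(2))$ which is orthonormal for an invariant Hermitian product, and define
$$
P(T):=\sum_i a_{\iota b_i}(T)\,\overline{a_{b_i}(T)} .
$$
This is independent of the basis, so it depends only on the $GL(5,\ZZ)$-class of $T$. We may choose the $b_i$ to be eigenvectors of the translations. By \ref{weight2}, at most one of them has the same character as $e^{\pi i\tr(T\tau)}$, and for the others both $a_{b_i}(T)$ and $a_{\iota b_i}(T)$ vanish. As $\theta[0]^4$ and $f$ have non-zero coefficients at $I_4\oplus0$, we get $P(I_4\oplus0)\neq0$.

Now choose a positive definite $T_0$ of size $4$, of minimal determinant, such that $P(T_0\oplus0)\neq0$. We apply \ref{FJ} with this index. The vectors $h_{b_i}$ have weight zero, so they are constant, and the $h_{\iota b_i}$ have weight two. Since $\omega(M)$ in (\ref{trans}) is unitary and the $b_i|M$ are again orthonormal, the function
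$$
\sum_i\sum_{y\in A}h_{\iota b_i,y}(\tau)\,\overline{h_{b_i,y}}
$$
lies in $M_2(\Gamma_1)=0$. Its constant term gives
$$
\sum_{y\in A}P(T(y,0))=0 .
$$
The matrix $T(y,0)$ is equivalent to $T_1\oplus0$, where $T_1$ is a Gram matrix of $\Lambda_0+\ZZ y$. By minimality, only the sixteen classes $y\in\Lambda_0/2\Lambda_0$ contribute. So $16P(T_0\oplus0)=0$, a contradiction. This proves (A) for $g=5$.

\subsection{The $Sp(2g)$-representation on $M_4(\Gamma_g(2))$}
Let $g\geq6$ and assume (A) in genus $g-1$. Suppose that $c(M_4(\Gamma_g(2)))$ contains a non-zero $F\in\pi_j$ with $j\geq5$. For $w\neq0$ let $F_w$ be the restriction of $F$ to the Lagrangians containing $w$. By \ref{values} and the assumption, $F_w\in R_4\subset\CC[\cL_{g-1}]$. Therefore
$$
\langle\cA F_w,F_w\rangle\geq\lambda_4(g-1)\,\langle F_w,F_w\rangle .
$$
A Lagrangian contains $2^g-1$ vectors $w\neq 0$, and two adjacent ones share $2^{g-1}-1$ of them. Summing over $w$ we get
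$$
(2^{g-1}-1)\lambda_j(g)\geq(2^g-1)\lambda_4(g-1).
$$
Put $m=2^{g-4}\geq4$. Then $\lambda_j(g)\leq m-33$ and $\lambda_4(g-1)=m-17$, but
$$
(16m-1)(m-17)-(8m-1)(m-33)=8(m-2)(m+1)>0 .
$$
This contradiction completes the proof of (A).

Formula (\ref{dim}) now gives $\dim M_4(\Gamma_g(2))$ for all $g$. The first three rows of the following table agree with \cite{DG}.
$$
\begin{array}{|c||r|r|r|r|r||r|}\hline
g&\pi_0&\pi_1&\pi_2&\pi_3&\pi_4&\dim M_4\\ \hline\hline
1&1&2&0&0&0&3\\ \hline
2&1&9&5&0&0&15\\ \hline
3&1&35&84&15&0&135\\ \hline
4&1&135&1190&918&51&2295\\ \hline
5&1&527&17050&46376&11594&75548\\ \hline
\end{array}
$$

\subsection{Forms which are not polynomials in the $\Theta[\sigma]$'s}
We prove (B). Equality holds for $g\leq3$ by \cite{R} and for $k=2$ by \ref{weight2}. For $g\geq4$ we use Taylor expansions along the diagonal matrices, as in \cite{OSM}.

The $\Theta[\sigma]$, and the forms of even weight on $\Gamma_g(2)$, are invariant under $\tau\mapsto U\tau U$ for $U={\rm diag}(\pm1,\ldots,\pm1)$. So in their expansions in the $\tau_{ij}$, $i<j$, each monomial contains each index an even number of times. Let $\delta f$ be the coefficient of $\tau_{12}\tau_{23}\tau_{34}\tau_{14}$ in $f$ minus the coefficient of $\tau_{12}\tau_{24}\tau_{34}\tau_{13}$. No non-constant proper divisor of these two monomials can appear. Hence $\delta(fh)=f_0\,\delta h+h_0\,\delta f$, where $f_0,h_0$ are the restrictions to the diagonal. The series for $\Theta[\sigma]$ shows that $\delta\Theta[\sigma]=0$. Thus $\delta$ vanishes on every $M_k^\theta(\Gamma_g(2))$.

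Let $r_1,\ldots,r_4$ be the roots $e_1-e_2,\ e_2-e_3,\ e_3-e_4,\ e_4-e_1$ of $E_8$, let $r_i=0$ for $i>4$, and let
$$
f:=\sum_{x_i\in r_i+2E_8}e^{\pi i\tr(Q(x)\tau)/2}\ \in M_4(\Gamma_g(2)).
$$
The coefficient of $e^{\pi i(\tau_{11}+\cdots+\tau_{44})}$ in $\delta f$ comes from the $x_i=\pm r_i$, and it equals $16\pi^4$. So $\delta(f\,\theta[0]^{2k-8})\neq0$, and $f\,\theta[0]^{2k-8}\notin M_k^\theta(\Gamma_g(2))$ for all even $k\geq4$.

\section{The case $k=6$}

\subsection{} We write $A_g:=M_6(\Gamma_g(2))^\epsilon$ for the anti-invariants of weight six. We show that for all $g\geq2$ the theta series of the unimodular lattices
$$
\ZZ^{12},\qquad \ZZ^4\oplus E_8,\qquad D_{12}^+
$$
are a basis of $A_g$. These lattices have $N=24,8,0$ vectors of norm one. The coefficients of their theta series at $I_j\oplus0$, $j=0,1,2$, are $1,\ N,\ N(N-2)$, so the three series are independent for $g\geq2$. They are a basis for $g=2,3$, since $\dim A_2=\dim A_3=3$ (\cite{DG}, 4.2 and 7.3).

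\subsection{Restriction to $\HH_{g-1}\times\HH_1$}\label{witt6}
\emph{Let $g\geq 2$. A cusp form $f\in A_g$ which vanishes on $\HH_{g-1}\times\HH_1$ is zero.}

By \ref{minimal} it suffices to show that, for each $\Delta$, the coefficient $\phi(\tau',z)$ of $e^{\pi i\tau_{gg}}$ in $f_\Delta$ vanishes. Under translation of $z$ by twice a period, $\phi$ transforms like $\theta[0](\tau',z)$, and it is even in $z$. Hence
$$
\phi(\tau',z)=\sum_{m\ {\rm even}}h_m(\tau')\,\theta[m](\tau',z).
$$
The element $M_n$ of \ref{rules}(c) multiplies the $m$-th term by $(-1)^{E(m,n)}$, up to a factor independent of $m$; here $E$ is the symplectic form.

By assumption, every conjugate of $f$ whose characteristic has even $\Delta'$ vanishes for $z=0$. By \ref{rules}(c) this applies to $f_\Delta|M_n$ whenever $n=\Delta'+r$ with $r$ even. Thus
$$
\sum_{m\ {\rm even}}(-1)^{E(m,r)}\,(-1)^{E(m,\Delta')}h_m(\tau')\,\theta[m](\tau',0)=0\qquad\mbox{for all even }r .
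$$
The matrix $K=((-1)^{E(m,r)})_{m,r\ {\rm even}}$ satisfies $K^2=2^{g-2}K+2^{2g-3}I$, so it is invertible. Therefore all $h_m$ are zero.

\subsection{The anti-invariants in every genus}
The space $A_3$ contains no non-zero cusp form, because the three theta series remain independent in genus two. The restriction of a cusp form in $A_g$ to $\HH_{g-1}\times\HH_1$ is, for fixed $\tau_{gg}$, a cusp form in $A_{g-1}$. By \ref{witt6} and induction, $A_g$ contains no non-zero cusp form for any $g\geq3$.

By \ref{rules}(b), a form $f\in A_g$ with $\Phi f=0$ is a cusp form. So $\Phi:A_g\to A_{g-1}$ is injective for $g\geq3$, which proves the first part of (C).

More precisely, \emph{for all $g\geq2$ the representations $\rho_\theta$ and $\rho_r$ have multiplicities $2$ and $1$ in $M_6(\Gamma_g(2))$.} By (\ref{frame}) these multiplicities add up to three. The lattices $D_{12}$ and $D_4\oplus E_8$ give the same Weil representation $\CC[D^g]$ as $D_4$. Let $\varphi_1,\varphi_2,\varphi_3$ be the characteristic functions of the sets $H^g$, for the three lines $H\subset D$. For these two lattices the theta series of $\varphi_1+\varphi_2+\varphi_3$ are
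$$
\vartheta_{\ZZ^{12}}+2\vartheta_{D_{12}^+}\qquad\mbox{and}\qquad 3\vartheta_{\ZZ^4\oplus E_8}.
$$
By (\ref{rho}) they generate two copies of $\rho_\theta$. The form $\vartheta_{\ZZ^{12}}-\vartheta_{D_{12}^+}$ is the theta series of a difference $\varphi_i-\varphi_j$. All conjugates of $\varphi_i-\varphi_j$ are odd under a transposition in $S_3$, so they vanish at $0\in D^g$. Their span therefore has no non-zero vector fixed by the translations, whereas $\rho_\theta$ has one. By (\ref{frame}), this form generates $\rho_r$.

\section{Applications to superstring measures}

\subsection{}\label{known} The ansatz for the chiral superstring measure asks for an element of $B_g:=M_8(\Gamma_g(2))^{O^+}$. Let $J^{(g)}:=\vartheta_{E_8\oplus E_8}-\vartheta_{D_{16}^+}$. Then $J:=J^{(4)}$ is the Schottky form, whose divisor in $\HH_4$ is the reduced and irreducible closure of the Jacobi locus \cite{Ig2}. We use the following results, for which we refer to \cite{OPSY}.
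\begin{itemize}
\item[(i)] $\dim B_4=7$, and the theta series of the eight unimodular lattices of rank $16$ are linearly independent in $B_5$.
\item[(ii)] Restriction to $\HH_{g-1}\times\HH_1$ is injective on $B_2$ and $B_3$. On $B_4$ its kernel is $\CC J$.
\item[(iii)] Let $s_n=12,10,9,8$ for $n=1,2,3,4$. If $\min\Lambda\geq d$ for all lattices occurring in a non-zero cusp form of weight $w$ on $\Gamma_n$, then $d\leq2w/s_n$. For $n=4$, equality holds only for constant multiples of powers of $J$.
\end{itemize}
In view of (i), the second part of (C) will follow from $\dim B_5\leq8$.

\subsection{Reduction to forms without vectors of norm one}\label{reduction}
For $f\in B_g$ let $\partial f\in B_{g-1}$ be the coefficient of $e^{\pi i\tau_{gg}}$ in the restriction of $f$ to $\HH_{g-1}\times\HH_1$. A vector of norm one splits off from an integral lattice, so
$$
\partial f=\theta[0]\cdot\sum_{T'}a_f(T'\oplus1)\,e^{\pi i\tr(T'\tau')} .
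$$
Let $B_g^0:=\ker\partial$. If $f\in B^0_g$, then no conjugate of $f$ has a non-zero coefficient at a matrix representing $1$, by \ref{rules}(b).

No non-zero combination of $\vartheta_{E_8\oplus E_8}$ and $J$ is divisible by $\theta[0]$. Indeed, $\theta[0]$ vanishes at some zero-dimensional cusps, so the combination would be a multiple of $J$, and $\theta[0]$ does not vanish on the whole Jacobi locus. Hence $\dim\partial B_5\leq5$, and it remains to show that $\dim B_5^0\leq3$.

Let $B_g^{00}$ be the kernel of $c$ on $B_g^0$. It has codimension at most two, because $O^+(2g)$ has two orbits on $\cL_g$. So it suffices to prove that
\begin{equation}\label{goal}
B_5^{00}=\CC J^{(5)} .
\end{equation}

The space $B_1^0$ has the basis
$$
G:=\vartheta_{E_8\oplus E_8}=1+480q+\cdots,\qquad Z:=\vartheta_{(D_8\oplus D_8)^+}=1+224q+\cdots .
$$
The three conjugates of $Z$ add up to $2G$, and the one with characteristic $[{}^1_0]$ is $512q+\cdots$. A form $f\in B_g^{00}$ restricts to $F\otimes Z+F'\otimes(G-Z)$, where $F=\Phi f$, and $F'=\Phi f_\Delta$ for the characteristic with $\Delta'=0$ and last column $[{}^1_0]$. Both $F$ and $F'$ lie in $B_{g-1}^{00}$. As $B_1^{00}=0$, (ii) gives $B_2^{00}=B_3^{00}=0$ and $B_4^{00}=\CC J$.

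Now let $f\in B_5^{00}$. After subtracting a multiple of $J^{(5)}$ we may assume that $F'=0$, and we must show that $f=0$. By \ref{rules}(b) and (c),
\begin{equation}\label{boundary}
\Phi f_\Delta=F\in\CC J\quad\mbox{if }\alpha_5=0,\qquad\quad \Phi f_\Delta=0\quad\mbox{if }\alpha_5=1 .
\end{equation}
If $\Delta'$ is even, $f_\Delta$ restricts to the product of $F$ and the appropriate conjugate of $Z$. If $\Delta'$ is odd, the restriction has level one in $\tau_{55}$, so it equals $\Phi f_\Delta\otimes G=0$.

\subsection{The coefficients at $D_4$ and $D_5$}\label{D5}
Let $a$ be the coefficient of $F$ at a Gram matrix of $D_4$. The coefficient of $J$ there is non-zero, as $E_8\oplus E_8$ and $D_{16}^+$ contain $6300$ and $1820$ copies of $D_4$ respectively. So $F=0$ if $a=0$.

Write the Fourier--Jacobi coefficient of $f_\Delta$ of index $D_4$ as
$$
\sum_{n,y}b_\Delta(n,y)\,e^{\pi i(n\tau+2(y,z))}.
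$$
Here $n$ is the norm of the fifth basis vector $x_5$, and $y$ is its projection to the span of $D_4$. Passing from a Jacobi form of weight $8$ in four variables to the series
$$
\sum_{n,y}b_\Delta(n,y)\bigl(4(y,y)-n\bigr)e^{\pi in\tau}
$$
gives a modular form of weight $10$, equivariantly for $\Gamma_1$; this is the second development coefficient (cf.\ \cite{EZ}, \S3). In our case all conjugates of this form are $O(q)$. So it is divisible by $\eta^{24}$, and hence it is zero. Its coefficient of $q$ gives
\begin{equation}\label{moment}
\sum_yb_\Delta(2,y)\,(y,y)=\tfrac12\sum_yb_\Delta(2,y).
\end{equation}
By \ref{reduction}, the right hand side is $112a$, $256a$ or $0$, according as the last column of $\Delta$ is $[{}^0_*]$, $[{}^1_0]$ or $[{}^1_1]$.

We average (\ref{moment}) over all even $\Delta$ with a given top row $\alpha=(\alpha',\alpha_5)$. By \ref{rules}(a) this is the average over the translations, so only even Gram matrices remain, that is, $y\in D_4^*$. The coefficient of $f_\Delta$ at an even matrix depends only on the isometry class of the pair formed by the matrix and the homomorphism $\alpha$. Two kinds of $y$ contribute to the left hand side.
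\begin{itemize}
\item The $24$ roots of $D_4$. Here $x_5-y$ is a null vector. By (\ref{boundary}) the coefficient is $a$ if $\alpha'(y)=\alpha_5$, and it is $0$ otherwise.
\item The $24$ vectors of norm one in $D_4^*$. After an automorphism of $D_4$ we have $y=\pm e_i$ and $x_5=y+e_5$, so the lattice is $D_5$. The automorphisms of $D_5$ have four orbits on ${\rm Hom}(D_5,\FF_2)=D_5^*/2D_5^*$, represented by $0,\ e_1,\ e_1+e_2,\ (\frac12,\ldots,\frac12)$. We call the corresponding coefficients $c_0,c_1,c_2,c_3$.
\end{itemize}
We view $\alpha'$ as an element of $D_4^*/2D_4^*$. The classes $0$, $e_1+e_2$ and $e_1$ vanish on $24$, $8$ and $12$ roots respectively. If $\alpha'=e_1+e_2$, all $y$ of norm one give $c_2$. If $\alpha'=e_1$, the sixteen $y=(\pm\frac12,\ldots,\pm\frac12)$ give $c_3$, and $y=\pm e_i$ gives $c_1$ if $\alpha_5\equiv(e_1,y)$ mod $2$ and $c_2$ otherwise. We obtain:
$$
\begin{array}{|c|c|rcl|}\hline
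\alpha'&\alpha_5&&&\\ \hline\hline
0&0&48a+24c_0&=&112a\\ \hline
0&1&24c_1&=&256a\\ \hline
e_1+e_2&0&16a+24c_2&=&112a\\ \hline
e_1&0&24a+6c_1+2c_2+16c_3&=&112a\\ \hline
e_1&1&24a+2c_1+6c_2+16c_3&=&128a\\ \hline
\end{array}
$$
The second and third equations give $c_1-c_2=20a/3$, and the last two give $c_1-c_2=-4a$. Hence $a=0$, and then all $c_i$ vanish. Thus \emph{$f$ is a cusp form, $D_5$ does not occur in $f$, and $\min\Lambda\geq2$ for every $\Lambda$ occurring in $f$.}

\subsection{The vanishing of $f$}
Suppose that $f\neq0$. We use section \ref{cusp} with $\kappa=6$, and we begin with two remarks.

First, $4\det\Lambda\in\ZZ$ for every occurring $\Lambda$. In fact, after a change of basis the coefficient belongs to an $f_\Delta$ with $\alpha'=0$. This form is fixed by the $t(S\oplus0)$ with $S$ even of size $4$. So $x_1,\ldots,x_4,2x_5$ span an integral lattice.

Second, \emph{equality in \ref{corank} is impossible if an odd prime $p$ divides $|A|=4^4\det\Lambda_0$ exactly once.} In the case of equality each $h_{f|M,y}$ is a multiple of $\eta^{12}$, so it vanishes unless $(y,y)$ is an integer. Write $A=A_p\oplus A'$ with $|A_p|=p$. All the vectors $h_{f|M}$ are then supported on $A'$, and by (\ref{trans}) so are their Fourier transforms. Hence they are also invariant under translation by $A_p$, and so they are all zero, which is absurd.

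We call a lattice \emph{present} if it is a primitive sublattice of an occurring lattice. By (\ref{bound}) some occurring lattice has minimum less than $3$, so $A_1$ is present. We get a contradiction by showing successively that $D_4,A_4,A_3,A_2,A_1$ are not present.

Let $R$ be one of these lattices, of rank $j$, and assume that it is present. Let $d$ be the least norm of a non-zero vector in the projections to $R^\perp$ of the occurring lattices which contain $R$ primitively. The components $h_{f|M,y}$ of index $R$ have weight $8-j/2$, and by (\ref{trans}) their span is stable under $\Gamma_{5-j}$. A suitable power of the product of the conjugates of a non-zero component is a cusp form on $\Gamma_{5-j}$. Applying \ref{known}(iii) to it gives
$$
d\leq(16-j)/s_{5-j}.
$$
For $j=1$ the inequality is strict. Otherwise the product would be a multiple of a power of $J$, and $J$ would divide a non-zero form of weight $15/2$.

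By the definition of $d$, a lattice $R+\ZZ x$ is present, where $x=y+x'$ with $x'\perp R$ of norm $d$ and $y\in\frac12R^*$. We may take $y$ shortest in $y+R$, so that $(y,y)\leq\mu$, the square of the covering radius of $R$. The table shows that $\mu+d<3$. Hence $(x,x)=2$, and $8-4d$ is the norm of the vector $2y\in R^*$. This leaves the values of $d$ in the last row.
$$
\begin{array}{|c||c|c|c|c|c|}\hline
R&D_4&A_4&A_3&A_2&A_1\\ \hline\hline
\mu&1&6/5&1&2/3&1/2\\ \hline
\mbox{bound on }d&\leq1&\leq1&\leq13/10&\leq14/9&<15/8\\ \hline
d&1&4/5,\ 1&1,\ 5/4&4/3,\ 3/2&3/2\\ \hline
\end{array}
$$
For the first value in each column $y$ is a deep hole, and $R+\ZZ x$ is $D_5$, $D_5$, $D_4$, $A_3$, $A_2$ respectively. For $R=A_3$ and $d=5/4$, the vector $y$ is a minimal vector of $A_3^*$ and $R+\ZZ x=A_4$. Each of these cases is excluded by \ref{D5} or by an earlier column. The case $R=A_4$, $d=1$ is excluded by the second remark, with $p=5$.

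There remains the case $R=A_2$, $d=3/2$. Choose $\Lambda\supset A_2$ as in \ref{minimal}, and let $\bar\Lambda$ be its projection to $A_2^\perp$. Then $\min\bar\Lambda\geq3/2$, and $\bar\Lambda^*=\Lambda^*\cap A_2^\perp$ has minimum at least $1$ by (\ref{dual}). Since $\gamma_3^3=2$, we get $27/16\leq\det\bar\Lambda\leq2$. By the first remark,
$$
4\det\Lambda=12\det\bar\Lambda\in\{21,22,23,24\}.
$$
Any lattice of rank three satisfies $\min\bar\Lambda\cdot\min\bar\Lambda^*\leq3/2$ (Berg\'e and Martinet \cite{BM}). So there is a $v\in\bar\Lambda^*$ of norm one. For $\Lambda_0=\Lambda\cap v^\perp$ equality holds in \ref{corank}, and $\det\Lambda_0=\det\Lambda$. Each of $21,22,23,24$ is divisible exactly once by some odd prime, which contradicts the second remark.

Hence $f=0$. This proves (\ref{goal}) and completes the proof of (C).

\subsection{The uniqueness of $\Xi_8[0^{(5)}]$}
The eight theta series are thus a basis of $B_5$. The subspace $B_5^0$, which contains the forms of level one, is spanned by those of $E_8\oplus E_8$, $D_{16}^+$ and $(D_8\oplus D_8)^+$. By (\ref{frame}), the representations ${\bf 1}$ and $\sigma_\theta$ have multiplicities $2$ and $6$ in $M_8(\Gamma_5(2))$.

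In \cite{OPSY} two constraints are imposed on $\Xi_8[0^{(5)}]\in B_5$. It must restrict to $\Xi_8[0^{(j)}]\,\Xi_8[0^{(5-j)}]$ on products of Jacobi loci, and the sum of its conjugates must vanish on the Jacobi locus. By Theorem 1 of that paper, exactly one linear combination of the eight theta series satisfies both. We conclude that \emph{this combination is the only Siegel modular form of weight eight on $\Gamma_5(1,2)$ satisfying the two constraints.}

\end{document}
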